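# Implicit Automata in λ-calculi: Planar Tree-walking Transducers and Polyblind Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pradic and Price proved that terms of the non-commutative affine λ-calculus that take a Church-encoded string, and use it once, compute exactly the first-order transductions. We remove both restrictions. On ranked trees, such terms compute exactly the tree-to-string functions of planar reversible tree-walking transducers. The proof eliminates the strands of a Temperley–Lieb expression one at a time and needs no Krohn–Rhodes decomposition. Allowing the input to be duplicated amounts to closing this class under composition by substitution. On strings this gives the first-order polyblind functions, as Pradic and Price conjectured. Finally, the correspondence on trees fails without planarity: a reversible tree-walking automaton evaluates formulas over the two-element field, but no term of the commutative affine calculus does.

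**Keywords:** non-commutative linear logic, tree-walking transducers, polyblind functions, Temperley–Lieb monoids, Church encodings

## 1 Introduction

Typed λ-calculi that compute on Church encodings capture several classes from automata theory. The simply typed calculus recognizes the regular languages [5], and the non-commutative affine calculus $\lambda\wp$ recognizes the star-free ones [12]. For functions, Pradic and Price [14] showed that the $\lambda\wp$-terms of type $\mathrm{Str}_\Sigma[\kappa]\multimap\mathrm{Str}_\Gamma$, with $\kappa$ purely affine, define exactly the first-order transductions. By [11], these are also the functions of planar reversible two-way transducers.

In that theorem the input is a string, and it is used once. Three questions about these restrictions are raised in [14, §5.2].

1. Is every language of a planar reversible tree-walking automaton recognized by a $\lambda\wp$-term?
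2. Do the terms of type $\mathrm{Str}_\Sigma[\kappa]\to\mathrm{Str}_\Gamma$ define the first-order polyblind functions?
3. Is every language of a reversible tree-walking automaton recognized in the commutative affine calculus $\lambda\mathrm a$?

We answer all three, the first for functions as well as languages.

**Theorem 1.1.** *A total function from ranked trees to strings is affine $\lambda\wp$-definable if and only if a planar reversible tree-walking transducer computes it. The two formalisms also recognize the same tree languages.*

**Theorem 1.2.** *The $\lambda\wp$-definable tree-to-string functions are the closure of the functions of Theorem 1.1 under composition by substitution. On string inputs, the $\lambda\wp$-definable functions are exactly the first-order polyblind functions, and the $\lambda\mathrm a$-definable functions are exactly the polyblind functions.*

**Theorem 1.3.** *The set of true formulas over $\{0,1,\oplus,\wedge\}$ is recognized by a reversible tree-walking automaton. It is not recognized by any $\lambda\mathrm a$-term, even one that may duplicate its input.*

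The difficult direction of Theorem 1.1 goes from machines to terms. On strings, [14] obtains it from a Krohn–Rhodes-style decomposition, and notes that no analogous tool is known for tree-walking transducers. We supply a different decomposition. A planar transducer evaluates an expression in a monoid of labelled diagrams on $m$ strands, built from products and a partial trace. Two simple passes over the expression lower $m$ by one, and both passes are $\lambda\wp$-definable.

For Theorem 1.3, we show that a machine obtained from a λ-term has no cycle in its configuration graph, even among unreachable configurations. We then show that every reversible machine that evaluates these formulas has such a cycle on some input.

**Plan of the paper.** Section 2 recalls the calculi and their interpretation by diagrams. Section 3 defines the function classes and the machines. Sections 4, 5 and 6 prove the three theorems, and Section 7 lists what remains open.

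**Related work.** The translation from terms to tree-walking machines is due to Pradic and Price [14] and, in the commutative case, to Nguyễn and Vanoni [13]. Theorem 1.3 shows that the inclusion of purely affine λ-transducers in reversible tree-walking transducers [13, Theorem 1.4] is strict. The earlier inexpressibility result in [13] concerns a language that no tree-walking automaton recognizes [1].

Polyblind functions were introduced, under the name *comparison-free*, in [10]. Nguyễn [8, Theorem 1.2.3] characterized them by a commutative calculus with additive connectives. Our analysis of nested calls follows the same strategy, as [14] suggested, and shows that additives are unnecessary. For the effect of additives on trees, see [3, 9].

We borrow several other ideas. The trace identities of Section 4.3 are those of Jones's basic construction [6], with labels added. Walking along the contour of a computation goes back to Sipser [15] and is used for reversible transducers in [2]. The encoding of register updates by continuations adapts [14, §4.3]. Lemma 6.2 is a form of Girard's nilpotency theorem [4]. Normalizing a machine by inserting a well-chosen context everywhere is in the spirit of the patterns of [1].

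## 2 Background

### 2.1 Diagrams

We use the diagrams of [14, §3.2]. An *object* is a word over $\{+,-\}$. We write $\mathbf I$ for the empty word and $\otimes$ for concatenation.

A *diagram* $P\to Q$ over an alphabet $\Gamma$ has the letters of $P$ as vertices on the left side of a rectangle, and those of $Q$ on the right side. The $+$ vertices of $P$ and the $-$ vertices of $Q$ are *sources*, and the others are *targets*. The edges form a partial matching, are directed from sources to targets, and carry labels in $\Gamma^*$. A diagram is *planar* if its edges can be drawn in the rectangle without crossings. Its *shape* is obtained by forgetting the labels. In a diagram $\mathbf I\to Q$, we call the sources *entries* and the targets *exits*.

*Gluing* diagrams identifies corresponding vertices and erases nothing. The result is a disjoint union of directed paths and cycles. The *composite* $x;y$ is obtained from the gluing by keeping the paths that join two outer vertices and concatenating their labels. The tensor $x\otimes y$ is juxtaposition. Both operations preserve planarity.

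### 2.2 The calculi $\lambda\wp$ and $\lambda\mathrm a$

Types are built from a base type $o$ with $\multimap$ and $\to$. A type is *purely affine* if it does not contain $\to$. We write $\tau[\kappa]$ for the result of replacing $o$ by $\kappa$ in $\tau$, and $\kappa^r\multimap\tau$ for $\kappa\multimap\cdots\multimap\kappa\multimap\tau$ with $r$ arguments.

A judgement $\Psi;\Delta\vdash u:\tau$ has an unrestricted context $\Psi$ and an ordered affine context $\Delta$. An axiom types any variable of either context. The other rules of $\lambda\wp$ are

$$\frac{\Psi;\Delta,x:\tau\vdash u:\sigma}{\Psi;\Delta\vdash\lambda x.u:\tau\multimap\sigma}\qquad\frac{\Psi;\Delta\vdash u:\tau\multimap\sigma\quad\Psi;\Delta'\vdash v:\tau}{\Psi;\Delta,\Delta'\vdash u\,v:\sigma}$$

$$\frac{\Psi,x:\tau;\Delta\vdash u:\sigma}{\Psi;\Delta\vdash\lambda x.u:\tau\to\sigma}\qquad\frac{\Psi;\Delta\vdash u:\tau\to\sigma\quad\Psi;\cdot\vdash v:\tau}{\Psi;\Delta\vdash u\,v:\sigma}.$$

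Thus affine variables are used at most once, in the order in which they are bound. The calculus $\lambda\mathrm a$ adds the exchange rule on $\Delta$. In both calculi, terms have normal forms of the same type, and derivations are stable under $\tau\mapsto\tau[\kappa]$. We regard terms as coming with a derivation, and we call the variables of $\Psi$ *constants*. A term is purely affine if all types in its derivation are.

An alphabet $\Gamma$ gives constants $b:o\multimap o$ for $b\in\Gamma$ and $\mathsf{end}:o$. We identify the word $b_1\cdots b_k$ with the term $b_1(\cdots(b_k\,\mathsf{end}))$.

### 2.3 Interpreting terms

Set $[\![o]\!]=+-$ and $[\![\tau\multimap\sigma]\!]=[\![\sigma]\!]\otimes[\![\tau]\!]^*$, where $^*$ reverses a word and flips its signs. Suppose each constant of type $\tau$ is given a diagram $\mathbf I\to[\![\tau]\!]$. A purely affine term with context $\Delta$ and type $\tau$ then has a diagram $[\![\Delta]\!]\to[\![\tau]\!]$, defined as follows.

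- An affine variable gives an identity diagram, and a constant gives its own diagram. The vertices of unused variables are isolated.
- Abstraction moves the vertices of the bound variable to the right side.
- Application composes function and argument along the type of the argument.
- Exchange permutes vertices.

Substituting for a constant a term $v$ with no free affine variable has the same effect as interpreting that constant by $[\![v]\!]$.

The constant $\mathsf{end}$ is interpreted by one edge with empty label. A letter $b$ is interpreted by two edges between its result and its argument: one going in, labelled $b$, and one coming back, with empty label.

**Theorem 2.1** ([14, §4.1, §4.2, §5.1]). *If a purely affine term $u:o$ over the constants of $\Gamma$ normalizes to the word $w$, then $[\![u]\!]$ is a single edge labelled $w$. If constants are interpreted by planar diagrams, then so are all purely affine $\lambda\wp$-terms.*

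## 3 Tree-to-string functions in the affine λ-calculi

### 3.1 Definable functions

Let $\Sigma=\{a_1,\dots,a_n\}$ be a ranked alphabet with ranks $r_1,\dots,r_n$, and let $T_\Sigma$ be its set of trees. Put
$$\mathrm{Tree}_\Sigma=(o^{r_1}\multimap o)\to\cdots\to(o^{r_n}\multimap o)\to o.$$
Given terms $\vec d=(d_a)_{a\in\Sigma}$, let $t(\vec d)$ be the term obtained from the tree $t$ by replacing each letter $a$ by $d_a$. The Church encoding of $t$ is $\lambda\vec c.\,t(\vec c)$. Strings are trees with unary letters and one leaf $\mathsf{end}$, and this gives the type $\mathrm{Str}_\Gamma$ of [14].

**Definition 3.1.** A function $f:T_\Sigma\to\Gamma^*$ is *definable* in one of the two calculi if, for some purely affine $\kappa$, a closed term of type $\mathrm{Tree}_\Sigma[\kappa]\to\mathrm{Str}_\Gamma$ maps the encoding of each $t$ to that of $f(t)$, up to $=_{\beta\eta}$. It is *affine definable* if the type can be taken to be $\mathrm{Tree}_\Sigma[\kappa]\multimap\mathrm{Str}_\Gamma$.

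A term *recognizes* $L\subseteq T_\Sigma$ if it defines the function $\chi_L$ whose value is the one-letter word $1$ on $L$ and the empty word $\varepsilon$ elsewhere.

A *λ-transducer* consists of a purely affine type $\kappa$ and purely affine terms $d_a:\kappa^r\multimap\kappa$, for each $a$ of rank $r$, and $\mathit{out}:\kappa\multimap o$. These terms may use a constant $c:o^k\multimap o$ for each letter $c$ of rank $k$ in a ranked output alphabet. The transducer maps $t$ to the normal form of $\mathit{out}\;t(\vec d)$.

The next two lemmas are standard; compare [8, 13, 14].

**Lemma 3.2.** *In either calculus, let $f$ be definable with the type $\kappa$. Then there are constants $x_1,\dots,x_p:\kappa$ and purely affine terms*

- *$d^j_a:\kappa^r\multimap\kappa$ over $\Gamma$ and $x_1,\dots,x_{j-1}$, for $j\le p$ and $a$ of rank $r$,*
- *$u:o$ over $\Gamma$ and $x_1,\dots,x_p$,*

*such that, setting $v_j(t)=t(\vec d^{\,j})[v_i(t)/x_i]_{i<j}$, the term $u[v_j(t)/x_j]_{j\le p}$ normalizes to $f(t)$.*

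*Moreover, $f$ is affine definable if and only if a λ-transducer computes it.*

*Proof.* Apply the defining term to a variable $s$ and to the constants of $\Gamma$, and normalize. Consider a normal term of purely affine type in which all free variables except $s$ have purely affine types. If it is an abstraction, it binds an affine variable. Otherwise it is a variable applied to arguments of purely affine types. If that variable is $s$, there are at least $n$ arguments, and the first $n$ have no free affine variable.

By induction, every occurrence of $s$ therefore heads a subterm $s\,\vec d:\kappa$ with no free affine variable in $\vec d$. Naming these subterms $x_1,\dots,x_p$, innermost first, gives the first claim.

If $s$ is affine, then $p\le1$ and $x_1$ can take the place of $s$ in the affine context. We take $\mathit{out}=\lambda x_1.u$, with arbitrary transitions if $p=0$. Conversely, a λ-transducer gives the term $\lambda s.\lambda\vec b.\lambda\mathsf{end}.\ \mathit{out}\,(s\,\vec d)$. ∎

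**Lemma 3.3.** *In either calculus, the functions of λ-transducers are closed under composition.*

*Proof.* Let $(\kappa,\vec d,\mathit{out})$ be followed by $(\kappa',\vec d',\mathit{out}')$. In the first transducer, replace $o$ by $\kappa'$ and each output constant $c$ by $d'_c$. Then compose its output term with $\mathit{out}'$. The terms $d'_c$ have no free affine variable, so the typing is preserved. ∎

In particular, if $\chi_L$ is affine definable, so is $\chi_{T_\Sigma\setminus L}$. It suffices to compose with the transducer given by $\kappa=o$, $d_1=\lambda x.\mathsf{end}$, $d_{\mathsf{end}}=1\,\mathsf{end}$ and $\mathit{out}=\lambda x.x$.

### 3.2 Tree-walking transducers

**Definition 3.4.** A *walking system* $T$ consists of an object $Q$ and a diagram $T_a:Q^{\otimes r}\to Q$ for each $a\in\Sigma$ of rank $r$. Its *configuration graph* on $t$ is the gluing of these diagrams along $t$. Its *behaviour* $T(t):\mathbf I\to Q$ is their composite.

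A *reversible tree-walking transducer* is a walking system together with a diagram $T_{\rm out}:Q\to P$, an *initial* source in $P$ and a *final* target in $P$. It is *planar* if all its diagrams are.

The vertices of $Q$ are the states in which the head can cross an edge of the input tree, downwards for $-$ and upwards for $+$. Reversibility is the requirement that transitions be matchings.

Glue $T_{\rm out}$ to the configuration graph on $t$. The *run* is the maximal path from the initial vertex. It is finite, because that vertex has no incoming edge. The *written word* is the concatenation of its labels. The transducer *accepts* $t$ if the run ends at the final vertex, and its output is then the written word. An *automaton* is a transducer whose labels are all empty.

On strings, with $P=+-$, the planar transducers are those of [14, §3.3], reading from right to left.

## 4 Equivalence between planar transducers and $\lambda\wp$ for trees

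### 4.1 From terms to transducers

This direction is the argument of [14]. Given a $\lambda\wp$-transducer, put $Q=[\![\kappa]\!]$ and $P=+-$. Let $T_a$ be the diagram of $d_a\,z_1\cdots z_r$ in the context $z_1,\dots,z_r:\kappa$, and let $T_{\rm out}$ be the diagram of $\mathit{out}\,z$. These diagrams are planar, and $T(t);T_{\rm out}=[\![\mathit{out}\;t(\vec d)]\!]$. By Theorem 2.1, the two transducers compute the same function.

For the converse we prove the following statement, which does not require the run to accept.

**Proposition 4.1.** *For every planar reversible tree-walking transducer, the function sending a tree to the written word is affine $\lambda\wp$-definable.*

### 4.2 Folds over forests

A *forest* over a finite alphabet $A$ is a finite sequence of *items*. An item is a letter of $A$ or a bracketed forest $[G]$. Forests are denoted by *expressions*, which are trees with leaves $\mathsf{nil}$ and $a\in A$, a binary concatenation symbol $\mathsf{cat}$, and a unary bracket symbol $\mathsf{br}$.

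A map $g$ between forests is *implementable* if some $\lambda\wp$-transducer sends each expression of $F$ to an expression of $g(F)$. By Lemma 3.3, implementable maps compose.

An *update* $n\to k$ is a $k$-tuple of forests in which variables $z_1,\dots,z_n$ may appear as items, at any depth. We require that each variable occur at most once, and that the indices increase when the tuple is read from left to right. We also view an update $\varphi$ as a list of $k$ terms of type $o$. The order condition makes $K\,\varphi(\vec z)$ typable in the context $K:o^k\multimap o,\ z_1:o,\dots,z_n:o$.

**Definition 4.2.** A *fold* with $k$ registers consists of updates $\varphi_a:k\to k$ for $a\in A$, $\varphi_{\sf br}:k+1\to k$ and $\varphi_{\rm out}:k\to1$. It computes $g(F)=\varphi_{\rm out}(R(F))$, where $R(\varepsilon)=(\varepsilon,\dots,\varepsilon)$ and

- for a *left fold*, $R(Fa)=\varphi_a(R(F))$ and $R(F[G])=\varphi_{\sf br}(R(F),g(G))$;
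- for a *right fold*, $R(aF)=\varphi_a(R(F))$ and $R([G]F)=\varphi_{\sf br}(g(G),R(F))$.

**Lemma 4.3.** *Left folds and right folds are implementable.*

*Proof.* Let $\gamma=o^k\multimap o$, and let $\vec n$ be a list of $k$ copies of $\mathsf{nil}$. In both cases we take
$$d_{\sf nil}=\lambda Z.Z,\qquad d_{\sf cat}=\lambda X\,Y\,Z.\ X\,(Y\,Z).$$

For a left fold, take $\kappa=\gamma\multimap\gamma$ and
$$\begin{aligned}
d_a&=\lambda K\,\vec z.\ K\,\varphi_a(\vec z),\\
d_{\sf br}&=\lambda X\,K\,\vec z.\ X\,\big(\lambda\vec y.\ K\,\varphi_{\sf br}(\vec z,\varphi_{\rm out}(\vec y))\big)\,\vec n,\\
\mathit{out}&=\lambda X.\ X\,(\lambda\vec z.\,\varphi_{\rm out}(\vec z))\,\vec n.
\end{aligned}$$

For a right fold, write $\langle\vec u\rangle=\lambda K.K\,\vec u$ for a list $\vec u$ of expressions. Take $\kappa=(\gamma\multimap o)\multimap(\gamma\multimap o)$ and
$$\begin{aligned}
d_a&=\lambda Z\,K.\ Z\,(\lambda\vec z.\ K\,\varphi_a(\vec z)),\\
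d_{\sf br}&=\lambda X\,Z\,K.\ X\,\langle\vec n\rangle\,\big(\lambda\vec y.\ Z\,(\lambda\vec z.\ K\,\varphi_{\sf br}(\varphi_{\rm out}(\vec y),\vec z))\big),\\
\mathit{out}&=\lambda X.\ X\,\langle\vec n\rangle\,(\lambda\vec z.\,\varphi_{\rm out}(\vec z)).
\end{aligned}$$

In each term the variables are used at most once and in their order of binding, so these are $\lambda\wp$-terms.

Let $X$ be the term obtained from an expression of $F$. Induction on the expression gives $X\,K\,\vec u=_\beta K\,\vec u'$ in the left case, and $X\,\langle\vec u\rangle=_\beta\langle\vec u'\rangle$ in the right case. Here $\vec u'$ denotes the register contents obtained by processing the items of $F$, starting from the contents denoted by $\vec u$. Applying $\mathit{out}$ therefore gives an expression of $g(F)$. ∎

### 4.3 Evaluating Temperley–Lieb expressions

We now use undirected diagrams. Let $U(p,q)$ be the set of non-crossing perfect matchings between $p$ points on the left and $q$ points on the right, where two points on the same side may also be matched. Each edge carries a word over $\Gamma$, which is reversed when the edge is traversed in the other direction. Composition concatenates labels and deletes closed loops. A *cup* is the unlabelled element of $U(0,2)$, and a *cap* is the unlabelled element of $U(2,0)$.

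Let $D_m$ be the monoid $U(m,m)$, with product $xy=x;y$. We call the positions $1,\dots,m$ *rails*. We use the following elements of $D_m$.

- For $i<m$, the element $e_i$ has a cap and a cup on rails $i,i+1$, and is the identity elsewhere.
- For $i\le m$ and a word $y$, the element $y_i$ is the identity with $y$ written from left to right on rail $i$.

The $e_i$ generate all unlabelled elements [7]. A label can be added to any edge by multiplying at one of its endpoints. Hence $D_m$ is generated by
$$A_m=\{e_i:i<m\}\cup\{b_i:b\in\Gamma,\ i\le m\}.$$

We embed $D_{m-1}$ in $D_m$ by adding an unlabelled last rail. The partial trace $\mathrm{tr}:D_m\to D_{m-1}$ joins the left and right points of rail $m$ by an arc around the diagram. Let $E_m(x)$ be $\mathrm{tr}(x)$, regarded as an element of $D_m$.

A forest $F$ over $A_m$ has a *value* $|F|_m\in D_m$. It is the product of the values of its items, where $|[G]|_m=E_m(|G|_m)$.

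Fix $m\ge2$. Write $e=e_{m-1}$, and write $\tilde y$ for the reverse of the word $y$ placed on rail $m-1$.

**Lemma 4.4.** *Let $c^0,\dots,c^r\in D_{m-1}$, let $y^0,\dots,y^r$ be words, and put*
$$x=(c^0y^0_m)\,e\,(c^1y^1_m)\,e\cdots e\,(c^ry^r_m).$$
*If $r=0$, then $\mathrm{tr}(x)=c^0$. Otherwise*
$$\mathrm{tr}(x)=c^0\tilde y^0\;E_{m-1}(c^1\tilde y^1)\cdots E_{m-1}(c^{r-1}\tilde y^{r-1})\;\tilde y^r c^r.$$

*Proof.* If $r=0$, the trace closes the last rail into a loop, which is deleted.

For $c,c'\in D_{m-1}$ we have
$$c\,y_m=y_m\,c,\qquad y_m\,e=\tilde y\,e,\qquad e\,y_m=e\,\tilde y,\qquad e\,c\,e=E_{m-1}(c)\,e,\qquad\mathrm{tr}(c\,e\,c')=c\,c'.$$
The first identity holds because the two factors use different rails. The next two slide a label around a cap or a cup. In the fourth, the cup and cap around $c$ join the two ends of its rail $m-1$. The last straightens a zigzag.

For $r\ge1$, the first three identities give
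$$x=c^0\tilde y^0\,e\,(c^1\tilde y^1)\,e\cdots(c^{r-1}\tilde y^{r-1})\,e\,\tilde y^rc^r.$$
Repeated use of the fourth leaves a single $e$, and the fifth removes it. ∎

**Lemma 4.5.** *There is an implementable map $g$ from forests over $A_m$ to forests over $A_{m-1}$ such that $|g(F)|_{m-1}=\mathrm{tr}\,|F|_m$.*

*Proof.* Split $F$ at its top-level occurrences of $e$, as $F=B^0\,e\,B^1\cdots e\,B^r$. Let $y^i$ be the word spelled by the top-level letters $b_m$ of $B^i$. Let $C^i$ be obtained from $B^i$ by deleting these letters and replacing each top-level item $[G]$ by the forest $g(G)$. Define recursively
$$g(F)=\begin{cases}C^0&\text{if }r=0,\\ C^0\,\tilde y^0\,[C^1\tilde y^1]\cdots[C^{r-1}\tilde y^{r-1}]\,[\varepsilon]\,\tilde y^r\,C^r&\text{if }r\ge1.\end{cases}$$
By induction, $|B^i|_m=|C^i|_{m-1}\,y^i_m$. The item $[\varepsilon]$ has value $1$. So Lemma 4.4 gives the required equation.

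It remains to implement $g$. The first and last blocks need special treatment, and we use one fold for each. Introduce a new letter $b'$ for each $b\in\Gamma$. The left fold $h$ and the right fold $h'$ have four registers each, in the order shown.

| item | left fold $h$ on $(V,Y,Z,C)$ | right fold $h'$ on $(C,Y,Z,V)$ |
|---|---|---|
| $a\in A_{m-1}$ | $(V,\,Y,\,Z,\,Ca)$ | $(aC,\,Y,\,Z,\,V)$ |
| $b_m$ | $(V,\,Yb_m,\,Zb',\,C)$ | $(C,\,Yb_{m-1},\,Z,\,V)$ |
| $b'$ | not an input letter | $(C,\,Y,\,Zb_{m-1},\,V)$ |
| $e$ | $(VYCe,\,\varepsilon,\,\varepsilon,\,\varepsilon)$ | $(\varepsilon,\,\varepsilon,\,\varepsilon,\,[CY]ZV)$ |
| $[G]$ | $(V,\,Y,\,Z,\,C\,h(G))$ | $(h'(G)\,C,\,Y,\,Z,\,V)$ |
| output | $[VZ]\,C$ | $CYV$ |

All entries satisfy the order condition. We claim that $h'\circ h=g$, and argue by induction on $F$.

Let $H^i$ be defined like $C^i$, with $h$ in place of $g$. The first column gives
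$$h(F)=[W]\,H^r,\qquad W=y^0_mH^0\,e\cdots y^{r-1}_mH^{r-1}\,e\,(y^r)',$$
where $(y^r)'$ is the primed copy of $y^r$.

The top-level items of $h(F)$ and of each $H^i$ are brackets and letters of $A_{m-1}$. On such forests, $h'$ keeps the letters and replaces each $[G]$ by $h'(G)$. The induction hypothesis thus gives $h'(H^i)=C^i$, and $h'(h(F))=h'(W)\,C^r$.

Now run $h'$ on $W$. It first stores $\tilde y^r$ in $Z$. If $r=0$, this register is discarded and $h'(W)=\varepsilon$. Otherwise the last $e$ sets $V=[\varepsilon]\tilde y^r$. Reading $y^i_mH^i$ sets $C=C^i$ and $Y=\tilde y^i$, and the preceding $e$, if there is one, prepends $[C^i\tilde y^i]$ to $V$. Therefore
$$h'(W)=C^0\tilde y^0[C^1\tilde y^1]\cdots[C^{r-1}\tilde y^{r-1}][\varepsilon]\tilde y^r.$$
This proves the claim, and Lemma 4.3 concludes. ∎

**Corollary 4.6.** *For each $m\ge1$, some $\lambda\wp$-transducer sends every expression of a forest $F$ over $A_m$ to the label of $\mathrm{tr}^{m-1}|F|_m\in D_1$, read from left to right.*

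*Proof.* By Lemmas 4.5 and 3.3, it suffices to treat $m=1$. Brackets then have value $1$, so the label is spelled by the top-level letters. Take $\kappa=o\multimap o$, $d_{b_1}=b$, $d_{\sf br}=\lambda X\,z.z$ and $\mathit{out}=\lambda X.X\,\mathsf{end}$, with $d_{\sf nil}$ and $d_{\sf cat}$ as in Lemma 4.3. ∎

### 4.4 From planar transducers to $\lambda\wp$

We first show that products and brackets express every planar operation.

Unfold $x\in D_m$ into $x^\flat\in U(0,2m)$ by listing its left points $1,\dots,m$ and then its right points $m,\dots,1$. This is a bijection. Assume that $m$ is even. For even $p\le m$ and $x\in U(0,p)$, let $\hat x\in D_m$ be the element whose unfolding is $x$ followed by a row of cups.

**Lemma 4.7.** *Let $p_1,\dots,p_r$ be even with sum $p\le m$, and let $u\in U(p,2m)$. There is an update $\Phi:r\to1$ over $A_m$ such that*
$$|\Phi(F_1,\dots,F_r)|_m^\flat=(x_1\otimes\cdots\otimes x_r);u$$
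*whenever $x_i\in U(0,p_i)$ and $|F_i|_m=\hat x_i$.*

*Proof.* The generators of $D_{2m}$ act on unfoldings as follows:
$$x^\flat;e_i=(e_ix)^\flat,\qquad x^\flat;e_m=E_m(x)^\flat,\qquad x^\flat;e_{2m-i}=(xe_i)^\flat\qquad(i<m),$$
$$x^\flat;b_i=(b_ix)^\flat,\qquad x^\flat;b_{2m+1-i}=(xb_i)^\flat\qquad(i\le m).$$
So for each $v\in D_{2m}$, the operation $x^\flat\mapsto x^\flat;v$ is expressed by a forest with one variable, occurring once.

We proceed by induction on $r$. For $r=0$, use the fact that $A_m$ generates $D_m$. For $r=1$, take $v$ to be $u$ tensored with caps that remove the padding cups.

For $r\ge2$, put $x=x_1\otimes\cdots\otimes x_{r-1}$. By induction we can express $\hat x$. By the case $r=1$ we can also express the element whose unfolding is a row of cups followed by $x_r$. Since $m$ is even, no edge of either element joins its two sides. Their product in $D_m$ therefore has unfolding $x\otimes(\text{cups})\otimes x_r$. Finally, apply the element of $D_{2m}$ that caps these cups and then applies $u$. The variables occur once each and in order. ∎

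*Proof of Proposition 4.1.* Thicken each diagram of the transducer as follows.

- Replace each vertex by two adjacent points.
- Replace each edge by the two sides of a thin band along it.
- Join the two points of each isolated vertex by a small arc.
- In $T_{\rm out}$, also cap the two points of every vertex of $P$ other than the initial one.

Write the label of each edge along one side of its band, in the direction of the edge, and leave the other side unlabelled. Use the same side for all edges, left or right relative to their direction. Choose the side that starts at the first point of the initial vertex.

With $q=2|Q|$, this gives $u_a\in U(rq,q)$ for each $a$ of rank $r$, and $u_{\rm out}\in U(q,2)$. Define
$$x_{a(t_1,\dots,t_r)}=(x_{t_1}\otimes\cdots\otimes x_{t_r});u_a.$$

Gluing the thickened diagrams draws the boundary of a thin neighbourhood of the original glued graph. Its only non-closed component is the contour of the run. This contour follows the labelled side to the end of the run, turns, and returns along the unlabelled side. Hence the single edge of $x_t;u_{\rm out}$ carries the written word $w$.

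Choose an even $m\ge2$ such that $m\ge q$ and $m\ge rq$ for every rank $r$. Lemma 4.7 gives updates $\Phi_a$ such that the forests
$$F_{a(t_1,\dots,t_r)}=\Phi_a(F_{t_1},\dots,F_{t_r})$$
satisfy $|F_t|_m=\hat x_t$. Apply the same lemma to $u_{\rm out}$ followed by the insertion of $m-1$ nested arcs between its two points. This gives an update $\Phi_{\rm out}$ such that $|\Phi_{\rm out}(F_t)|_m$ is the identity with $w$ written on rail $1$.

The updates $\Phi_a$ and $\Phi_{\rm out}$ form a $\lambda\wp$-transducer with $\kappa=o$. Compose it with the transducer of Corollary 4.6 and apply Lemma 3.2. ∎

*Proof of Theorem 1.1.* For functions, combine Section 4.1 with Proposition 4.1.

Given a planar automaton for $L$, label the edge into its final vertex, if there is one, by $1$. The written word is then $\chi_L(t)$, so $\chi_L$ is affine definable.

Conversely, suppose that $\chi_L$ is affine definable. Then so is $\chi_{T_\Sigma\setminus L}$. Take a planar transducer for the latter and delete all edges with nonempty labels. The resulting automaton accepts $L$. ∎

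On strings, Theorem 1.1 and [11] give back the main theorem of [14].

## 5 Duplicating the input

Let $f:T_\Sigma\to J^*$, and let $g_j:T_\Sigma\to\Gamma^*$ for each $j$ in the finite alphabet $J$. Their *composition by substitution* [10] is
$$\mathrm{CbS}(f,(g_j))(t)=g_{j_1}(t)\cdots g_{j_k}(t),\qquad\text{where }f(t)=j_1\cdots j_k.$$
On strings, the closure of the regular functions under this operation is the class of *polyblind* functions. The closure of the first-order transductions is the class of *first-order polyblind* functions.

Let $\mathcal C$ be the closure under $\mathrm{CbS}$ of the affine $\lambda\wp$-definable functions on $T_\Sigma$, over all output alphabets.

### 5.1 From substitutions to terms

The functions being combined may use different types $\kappa$, so we first find a common one. Write $\tau\lhd\kappa$ if there are $\lambda\wp$-terms $i:\tau\multimap\kappa$ and $p:\kappa\multimap\tau$, possibly using the constant $\mathsf{end}$, such that $p\,(i\,x)=_{\beta\eta}x$. This relation is reflexive and transitive.

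**Lemma 5.1.** *Any finitely many purely affine types have a common purely affine upper bound for $\lhd$.*

*Proof.* Every purely affine type has an inhabitant $\lambda\vec y.\mathsf{end}$. Hence $o\lhd\kappa$ for every $\kappa$: take $i=\lambda x\,\vec y.x$, and let $p$ apply its argument to such inhabitants.

If $\tau\lhd\tau'$ and $\sigma\lhd\sigma'$, then $(\tau\multimap\sigma)\lhd(\tau'\multimap\sigma')$. The witnesses are $\lambda f\,x.\,i_\sigma(f(p_\tau x))$ and $\lambda f\,x.\,p_\sigma(f(i_\tau x))$.

An upper bound of two types is thus given by $o\vee\tau=\tau\vee o=\tau$ and $(\tau\multimap\sigma)\vee(\tau'\multimap\sigma')=(\tau\vee\tau')\multimap(\sigma\vee\sigma')$. ∎

**Proposition 5.2.** *In either calculus, the definable functions contain the affine definable ones and are closed under $\mathrm{CbS}$.*

*Proof.* An affine term $\mathtt f$ gives the term $\lambda s.\,\mathtt f\,s$ with $s$ unrestricted.

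Suppose that $\tau\lhd\kappa$ and $s:\mathrm{Tree}_\Sigma[\kappa]$. Define a term of type $\mathrm{Tree}_\Sigma[\tau]$ by
$$s_\tau=\lambda\vec c.\ p\,(s\,\vec d),\qquad d_a=\lambda z_1\cdots z_r.\ i\,\big(c_a\,(p\,z_1)\cdots(p\,z_r)\big).$$
By induction, $t(\vec d)=_{\beta\eta}i\,t(\vec c)$. So if $s$ encodes $t$, then $s_\tau$ does too.

Let $\mathtt f$ and $\mathtt g_j$ define $f$ and $g_j$, with the types $\kappa_0$ and $\kappa_j$. Put $\tau_j=\kappa_j[o\multimap o]$, and let $\kappa$ be an upper bound of $\kappa_0$ and the $\tau_j$. Substituting $o\multimap o$ for $o$ in the derivation of $\mathtt g_j$, we can form
$$H_j=\mathtt g_j\;s_{\tau_j}\;\big(\lambda h\,z.\,b\,(h\,z)\big)_{b\in\Gamma}\;(\lambda z.z)\ :\ o\multimap o.$$
When $s$ encodes $t$, this term prefixes its argument with $g_j(t)$. It has no free affine variable, since $s$ is unrestricted. Therefore
$$\lambda s.\lambda\vec b.\lambda\mathsf{end}.\ \mathtt f\;s_{\kappa_0}\;(H_j)_{j\in J}\;\mathsf{end}$$
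is well typed and defines $\mathrm{CbS}(f,(g_j))$. ∎

### 5.2 From terms to substitutions

The class $\mathcal C$ contains the constant functions. By substitution into a constant word, it is closed under pointwise concatenation.

Call a language *testable* if its indicator and that of its complement belong to $\mathcal C$. The function $\mathrm{CbS}(\chi_L,g)$ equals $g$ on $L$ and is empty elsewhere. Concatenating such functions shows that $\mathcal C$ is closed under definition by cases on a testable language. It follows that testable languages are closed under Boolean operations. By Theorem 1.1 and the remark after Lemma 3.3, the languages of planar automata are testable.

**Proposition 5.3.** *Every $\lambda\wp$-definable function belongs to $\mathcal C$.*

*Proof.* Use the notation of Lemma 3.2, and let $\sigma_j(t)$ be the shape of $[\![v_j(t)]\!]$. There are finitely many possible shapes. We prove two statements by induction on $j$.

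1. For each shape $\sigma$, the language $\{t:\sigma_j(t)=\sigma\}$ is testable.
2. For each pair $\pi$ of an entry and an exit of $[\![\kappa]\!]$, some $\ell_{j,\pi}\in\mathcal C$ gives the label of $\pi$ in $[\![v_j(t)]\!]$ whenever that edge exists.

Fix planar shapes $\sigma_1,\dots,\sigma_{j-1}$. Let $L$ be the testable language on which $\sigma_i(t)=\sigma_i$ for all $i<j$. Interpret the constant $x_i$ by $\sigma_i$, labelling each edge $\pi$ with a new letter $(i,\pi)$. As in Section 4.1, the terms $d^j_a$ then give a planar walking system $T$.

Composition of diagrams commutes with substitution in labels. So for $t\in L$, the diagram $[\![v_j(t)]\!]$ is $T(t)$ with each letter $(i,\pi)$ replaced by $\ell_{i,\pi}(t)$.

For a pair $\pi$, turn $T$ into a transducer by taking $T_{\rm out}$ to be the identity, with the two vertices of $\pi$ as initial and final vertices. It accepts $t$ exactly when $\pi$ is an edge of $T(t)$, so this condition is testable. When it accepts, its written word is the label of $\pi$. By Proposition 4.1, the written word is a function in $\mathcal C$.

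Substitute $\ell_{i,\pi'}$ for each letter $(i,\pi')$ in this function, and the constant function $b$ for each $b\in\Gamma$. This gives the required label on $L$. A case distinction over $\sigma_1,\dots,\sigma_{j-1}$ proves both statements.

Finally, fix a tuple $\sigma_1,\dots,\sigma_p$ of shapes that occurs for some tree. Under the same interpretation of the $x_j$, Theorem 2.1 shows that $[\![u]\!]$ is one edge. Its label is a fixed word over $\Gamma$ and the letters $(j,\pi)$. On the trees with these shapes, $f$ is obtained by substituting the $\ell_{j,\pi}$ into that word. A last case distinction gives $f\in\mathcal C$. ∎

*Proof of Theorem 1.2.* Propositions 5.2 and 5.3, with Theorem 1.1, give the first statement. On strings, the affine $\lambda\wp$-definable functions are the first-order transductions [14, Theorem 1.1], which gives the second.

For $\lambda\mathrm a$ on strings, the affine definable functions are the regular functions [14, §5.1]. Proposition 5.2 shows that all polyblind functions are definable. For the converse, repeat the proof of Proposition 5.3 with arbitrary shapes, taking $\mathcal C$ to be the polyblind functions. The machines that arise are deterministic two-way transducers that always halt. Their written words, and the indicators of acceptance and rejection, are therefore regular functions. This is all that the proof uses. ∎

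## 6 Dropping planarity

Let $\Sigma$ have leaves $0,1$ and binary letters $\oplus,\wedge$. Let $\mathrm{val}(t)$ be the value of $t$ in the two-element field, and put $L=\{t:\mathrm{val}(t)=1\}$. In this section diagrams need not be planar, and walking systems have empty labels.

**Example 6.1.** Take entries $i_0,i_1$ and exits $o_0,o_1$. We define a system in which every tree $t$ has the behaviour $i_z\mapsto o_{z\oplus\mathrm{val}(t)}$. This prescribes the diagrams of the leaves. We mark the vertices of the left child with one prime and those of the right child with two.

- For $\oplus$, use the edges $i_z\to i'_z$, $\;o'_z\to i''_z$ and $o''_z\to o_z$, for $z=0,1$.
- For $\wedge$, use the edges
$$i_0\to i'_0,\quad o'_0\to o_0,\quad o'_1\to i''_0,\quad o''_0\to i'_1,\quad o''_1\to o_1,\quad i_1\to i''_1.$$

The case of $\oplus$ is clear. For $\wedge$, start at $i_0$. If the left child is false, the run exits at $o_0$. If both children are true, it exits at $o_1$. If only the left child is true, it returns to $i'_1$, reaches $o'_0$ and exits at $o_0$. All the matchings are perfect, so the run from $i_1$ takes the other exit.

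With the identity for $T_{\rm out}$, initial vertex $i_0$ and final vertex $o_1$, this reversible automaton recognizes $L$.

On the input $0\wedge0$, the example has the unreachable cycle $i'_1\to o'_1\to i''_0\to o''_0\to i'_1$. We shall see that such cycles are unavoidable.

Call a walking system *acyclic* if none of its configuration graphs has a cycle. Say that it *evaluates formulas* if $T(t)=T(t')$ implies $\mathrm{val}(t)=\mathrm{val}(t')$.

### 6.1 Terms give acyclic systems

Define the *safe* unlabelled diagrams $\mathbf I\to[\![\tau]\!]$ by induction on $\tau$. At type $o$, all diagrams are safe. A diagram of type $\tau\multimap\sigma$ is safe if gluing it to any safe diagram of type $\tau$ creates no cycle and gives a safe composite. By induction, the diagram without edges is safe at every type.

**Lemma 6.2.** *Interpret the constants by safe diagrams, and let $u$ be a purely affine $\lambda\mathrm a$-term with context $\Delta$. Gluing $[\![u]\!]$ to safe diagrams $\vec x$ for $\Delta$ creates no cycle, and the composite is safe.*

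*Proof.* We use induction on the derivation. Variables, constants and exchange are immediate.

For an application $u\,v$, consider the gluing of $[\![u]\!]$, $[\![v]\!]$ and $\vec x$. The induction hypothesis excludes a cycle within the part belonging to $u$, or within the part belonging to $v$. It also says that the composites of these two parts are safe. By the definition of safety, no cycle passes between the two parts, and the overall composite is safe.

For an abstraction $\lambda y.u$, gluing $[\![u]\!]$ to $\vec x$ and to any safe diagram for $y$ creates no cycle and gives a safe composite. Hence the composite of $\vec x$ with $[\![\lambda y.u]\!]$ is safe. Taking the diagram without edges for $y$ shows that the gluing with $\vec x$ alone has no cycle. ∎

**Proposition 6.3.** *If a $\lambda\mathrm a$-term recognizes $L$, then some acyclic walking system evaluates formulas.*

*Proof.* Apply Lemma 3.2 to $\chi_L$. Modify the interpretation of the output letter by deleting its labelled edge. The effect on the diagram of any term is to delete the edges with nonempty labels. By Theorem 2.1, a term of type $o$ now has an edge exactly when it normalizes to the empty word.

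The diagram of $\mathsf{end}$ is safe. So is that of the output letter, since it has no edge between two vertices of its argument. By Lemma 6.2, the modified diagram $\sigma_j(t)$ of $v_j(t)$ is safe.

For each $j$ and each tuple of safe diagrams for $x_1,\dots,x_{j-1}$, the terms $d^j_a$ define a walking system. By Lemma 6.2 and induction on trees, its behaviours are safe and no cycle is created at any node. So it is acyclic.

Let $T$ be the disjoint union of these finitely many systems. It is acyclic. The behaviour $T(t)$ determines $\sigma_1(t)$, then $\sigma_2(t)$, and so on. It therefore determines the diagram of $u$, and hence whether $\chi_L(t)$ is empty. ∎

### 6.2 Evaluating formulas requires a cycle

**Proposition 6.4.** *No acyclic walking system evaluates formulas.*

*Proof.* Suppose that $T$ does. A *context* $C$ is a tree with one hole $\square$. It has a behaviour $T(C):Q\to Q$. Its *rank* is the number of edges of $T(C)$ between the two sides. It has *full rank* if this number is $|Q|$, that is, if $T(C)$ is a sign-preserving permutation of $Q$. Call $C$ *invertible* if it computes a bijection of $\{0,1\}$.

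A context of full rank is invertible. Indeed, some positive power of it has the identity behaviour, and so preserves the values of all formulas.

*Step 1: we may assume that every invertible context has full rank.*

Choose an invertible context $M$ of least rank. Composition cannot increase rank, so after squaring $M$ we may assume that it computes the identity. Cut in the middle the edges of $T(M)$ that join its two sides. This gives $T(M)=p;i$, with $p:Q\to Q'$ and $i:Q'\to Q$, where $|Q'|$ is the rank of $M$. Define a system on $Q'$ by
$$T'_a=(i\otimes\cdots\otimes i);T_a;p.$$

Let $t^M$ be $t$ with $M$ inserted above every node. By induction, $T(t^M)=T'(t);i$. Since $t^M$ and $t$ have the same value, $T'$ evaluates formulas. A cycle of $T'$ on $t$ expands to a cycle of $T$ on $t^M$, so $T'$ is acyclic.

Let $C$ be invertible, and insert $M$ above its hole and all its other nodes. The result is an invertible context whose $T$-behaviour is $p;T'(C);i$. By minimality, $T'(C)$ has rank $|Q'|$. We now replace $T$ by $T'$.

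*Step 2: the binary transitions split into blocks.*

Let $X$ be the set of behaviours of trees. Let $H$ be the undirected graph on $Q$ formed by all the edges of all members of $X$. Call its connected components *blocks*, and let $X_B$ be the set of restrictions of members of $X$ to a block $B$.

The permutation given by an invertible context maps the finite set $X$ injectively into itself. It therefore permutes $X$ and the blocks. It also preserves the size of $X_B$ and the numbers of entries and exits of $B$.

Let $*$ be $\oplus$ or $\wedge$, and let $n$ be its neutral leaf. The diagram $T_*$ involves three copies of $Q$: $Q_0$ for the root, and $Q_1,Q_2$ for the children. The contexts $\square*n$ and $n*\square$ have full rank, so they give bijections $\alpha_1:Q_1\to Q_0$ and $\alpha_2:Q_2\to Q_0$. It follows that every vertex of $T_*$ is matched, and never within its own copy.

For a block $B$, put $B_0=B$ and $B_k=\alpha_k^{-1}(B)$ for $k=1,2$. We claim that every edge of $T_*$ lies within $B_0\cup B_1\cup B_2$ for a single $B$.

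An edge between $q\in Q_k$ and $Q_0$ joins $q$ to $\alpha_k(q)$, so the claim holds for it. Consider an edge between $q_1\in Q_1$ and $q_2\in Q_2$. In the context $\square*n$, the path from $q_1$ must reach $Q_0$. So it continues along an edge of $T(n)$ from $q_2$ to some $q'_2$, and then goes directly to $Q_0$. Thus $\alpha_1(q_1)=\alpha_2(q'_2)$. Since $q_2$ and $q'_2$ belong to the same block, the claim follows.

Call $*$ *serial on $B$* if the edges on these three blocks all follow the pattern $B_0\to B_1\to B_2\to B_0$, or all follow the pattern $B_0\to B_2\to B_1\to B_0$.

*Step 3: behaviours are perfect matchings, and $H$ is complete bipartite on each block.*

Take $*=\oplus$. Colour each vertex of $Q_2$ by the copy, $Q_0$ or $Q_1$, to which $T_\oplus$ joins it. For every tree $t$, the context $\square\oplus t$ is invertible and hence has full rank. So $T(t)$ matches every vertex with a vertex of the other colour.

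In particular, $T(t)$ is a perfect matching, and each block has as many entries as exits. Colour and sign are both proper two-colourings of the connected graph on $B_2$, so they agree up to a swap. Thus all entries of $B_2$ are joined to one copy, and all its exits to the other. Counting vertices shows that $\oplus$ is serial on $B$.

View behaviours as bijections from entries to exits. Seriality gives fixed bijections $\gamma_1,\gamma_2,\gamma_3$ and an ordering $\{k,l\}=\{1,2\}$ such that the sets
$$Y=\gamma_3\circ X_{B_l}\circ\gamma_2,\qquad Z=X_{B_k}\circ\gamma_1$$
satisfy $Y\circ Z\subseteq X_B$. Since $|Y|=|X_B|$, we have $Y\circ z=X_B$ for every $z\in Z$. Hence
$$X_B\circ z^{-1}\circ z'=X_B\qquad\text{for all }z,z'\in Z.$$

Let $G$ be the group generated by the permutations $z^{-1}\circ z'$ of the entries of $B$. If the images under $\gamma_1$ of two entries have a common neighbour in $H$, some generator sends one entry to the other. As $B_k$ is connected, $G$ is transitive. Since $X_B\circ G=X_B$, every entry of $B$ is sent to every exit of $B$ by some member of $X_B$.

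*Step 4: conjunction.*

Take $*=\wedge$ and fix a block $B$. Suppose that $T_\wedge$ has both an edge from an exit $q_1\in B_1$ to an entry $q_2\in B_2$, and an edge from an exit $q'_2\in B_2$ to an entry $q'_1\in B_1$. By Step 3, there are trees $t_1,t_2$ such that $T(t_1)$ sends $q'_1$ to $q_1$ and $T(t_2)$ sends $q_2$ to $q'_2$. The configuration graph of $t_1\wedge t_2$ then has a cycle, which is impossible.

So one of the two kinds of edge is absent. Say that there is no edge from $B_2$ to $B_1$; the other case is symmetric. All entries of $B_1$ are then reached from $B_0$, and this uses up the entries of $B_0$. All entries of $B_2$ must therefore be reached from $B_1$, and all exits of $B_2$ lead to $B_0$. Hence $\wedge$ is serial on every block.

The behaviour $T(0)$ is a bijection on each block, so the context $\square\wedge0$ has full rank. It is therefore invertible. But it computes a constant, which is a contradiction. ∎

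*Proof of Theorem 1.3.* Combine Example 6.1 with Propositions 6.3 and 6.4. ∎

The theorem also covers terms that return a Church Boolean. Applying such a Boolean to $1\,\mathsf{end}$ and $\mathsf{end}$ would give a definition of $\chi_L$.

## 7 Conclusion

The equivalence between $\lambda\wp$ and planar reversible machines extends from strings to ranked trees, and duplicating the input adds exactly composition by substitution. The corresponding equivalence for $\lambda\mathrm a$ holds on strings but fails on trees, already for languages.

### 7.1 Perspectives

We have not characterized tree-to-tree functions. Section 4 uses trees as intermediate values, but Lemma 4.4 slides labels around caps and cups, and this relies on the labels being words.

We also have no exact machine model for $\lambda\mathrm a$ on trees. Section 6 shows that acyclicity is necessary and that it is a real restriction. Whether every acyclic reversible tree-walking transducer is $\lambda\mathrm a$-definable remains open.

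Finally, each rail elimination substitutes a type of bounded size for $o$. For a fixed input alphabet, the type $\kappa$ that we construct therefore has size $2^{O(|Q|)}$. We do not know whether polynomial size can be achieved.
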